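\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\problem}{\textnormal{\textsc{Scheduling with Mandatory Breaks}}}

\title{Scheduling with Mandatory Breaks:\\ Short Proofs by Counting Idle Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs with fixed start and end times fit on $k$ machines exactly when at most $k$ of them run at once. Ghildiyal and
Muralidhara recently studied what happens when each machine also needs an uninterrupted break of length $x$. They
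proved that minimizing the number of machines is strongly NP-hard for each fixed $x\ge2$, is polynomial for $x\le1$,
and can always be done to within one machine in polynomial time. We give simpler proofs of all three results. Each
proof counts idle machines and leaves the construction of the schedule to the classical greedy algorithm. Hardness
comes directly from three-dimensional matching, with no analysis of how machines pass through gadgets. For $x=1$ a
single lemma suffices, and the running time drops from $O(n^2\log n)$ to $O(n^2)$. The approximation rounds the
break times of a linear program with $O(n)$ constraints, and needs neither Dilworth's theorem nor a width formula.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fixed-interval scheduling asks for the fewest machines that can process jobs whose start and end times are given.
The answer is the largest number of jobs running simultaneously, and a left-to-right sweep attains it~\cite{GLL}.
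Motivated by rest rules in crew rostering, Ghildiyal and Muralidhara~\cite{GM} required in addition that every
machine take a break, and determined the complexity of the resulting problem. This paper reproves their theorems by
shorter arguments.

\paragraph*{Problem definition.}
The input comprises
\begin{itemize}
\item integers $0\le x\le y$, giving the \emph{break length} $x$ and the \emph{horizon} $[0,y]$, and
\item $n\ge1$ \emph{jobs} $[l_j,r_j]$, not necessarily distinct, where $0\le l_j<r_j\le y$ are integers.
\end{itemize}
Two intervals \emph{overlap} if their interiors meet. A \emph{feasible schedule} distributes the jobs among machines
and gives each machine a \emph{break} $[s,s+x]\subseteq[0,y]$, so that no job overlaps another job or the break of
its machine. (For $x=0$ the break imposes no restriction.) We say that $k$ machines \emph{suffice} if there is such
a schedule on $k$ machines, some of which may receive no job, and we write $\OPT$ for the least such $k$. Deciding
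whether a given $k$ suffices is the problem \problem{}.

\paragraph*{Our results.}
We prove the three theorems of~\cite{GM}, the second with a slightly better running time. The first is the hardness
result.

\begin{theorem}\label{thm:hard}
Fix any $x\ge2$. Then \problem{} is NP-complete, and it remains so on instances with $y\le xn$. Hence computing
$\OPT$ is strongly NP-hard.
\end{theorem}

The second covers the remaining break lengths. The bound obtained in~\cite{GM} is $O(n^2\log n)$.

\begin{theorem}\label{thm:one}
For $x\le1$, one can find an optimal schedule, or detect that the instance is infeasible, in $O(n^2)$ time.
\end{theorem}

The third applies with $x$ as part of the input.

\begin{theorem}\label{thm:approx}
In deterministic polynomial time one can find a feasible schedule on at most $\OPT+1$ machines, or detect that the
instance is infeasible.
\end{theorem}

By \cref{thm:hard}, the extra machine cannot be avoided for any fixed $x\ge2$ unless $\mathrm{P}=\mathrm{NP}$.

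\subsection{Related work}\label{sec:related}

Kolen et al.~\cite{KLPS} survey interval scheduling, and Fischetti, Martello, and Toth~\cite{FMT} treat the
neighboring problem in which a machine's total working time is bounded. For mandatory breaks, the only earlier
proofs we know are those of~\cite{GM}. We use none of that paper's results, but we keep several of its ideas. Our
reduction retains its three layers of jobs, and its gadget in which one choice excludes two mutually compatible
ones. For $x=1$ we likewise use a flow to follow touching jobs from time $0$. Our approximation shares its
fractional early/late labels and its reliance on the integrality of interval constraints.

The other ingredients also have precedents. The choice among short overlapping intervals in our reduction is in the
spirit of Crama and Spieksma~\cite{CS}, who proved hardness for jobs of length two with start-dependent costs.
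Variables that count the breaks starting at each time appear in Bechtold and Jacobs~\cite{BJ}. Rounding up partial
sums is a technique from cyclic staffing, due to Bartholdi, Orlin, and Ratliff~\cite{BOR}; see
also~\cite{Bartholdi}. The translation of interval constraints into flows is classical~\cite{VW,AS}, and modeling
unavailable time by dummy jobs is folklore.

\subsection{Technical overview}\label{sec:overview}

One would like to treat the $k$ breaks as additional jobs and schedule greedily, but a machine might then get two
breaks and another none. We prevent this by making each break part of a longer interval, an \emph{anchor}, in such a
way that all $k$ anchors overlap. Every machine must then get exactly one. All three proofs use this device.

\paragraph*{Hardness.}
An anchor is a long job with a break attached at its left or right end. We begin with jobs that keep all machines
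busy at all times, and free only a little capacity. Counting idle machines then shows which choices of ends are
possible, and these choices encode a three-dimensional matching. We never need to know which jobs share a machine.
This removes the structure lemma and the enumeration of gadget routings in~\cite{GM}. The preliminary restriction of
satisfiability and the final scaling step are not needed either.

\paragraph*{Break length one.}
An anchor consists of a machine's first idle unit of time and everything before it. Anchors are therefore paths in
a network whose arcs are the jobs. This replaces the three lemmas on handoffs in~\cite{GM}.

\paragraph*{The additive-one algorithm.}
In~\cite{GM} a labeling of the jobs defines a partial order, whose width is expressed by a formula, approximately
minimized, and realized through Dilworth's theorem. We instead round the \emph{break times}, at the cost of one
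machine. Once they are fixed, a flow labels the jobs without further loss. The anchors are the breaks extended to
either end of the horizon.

\section{Preliminaries}\label{sec:prelim}

The case $x=0$ is solved by the sweep in \cref{lem:anchor} below, so from now on $x\ge1$. For an integer $0\le t<y$,
\emph{slot} $t$ is the interval $[t,t+1]$. The \emph{depth} of a family of intervals in a slot is the number of
members containing that slot, and $d(t)$ denotes the depth of the jobs in slot $t$. In any schedule on $k$ machines,
\emph{exactly $k-d(t)$ machines are idle in slot $t$}. In the other direction we use the classical greedy
algorithm~\cite{GLL}, in the following form.

\begin{lemma}[Anchors]\label{lem:anchor}
Suppose that $N$ intervals with integer endpoints and positive lengths have depth at most $k$ in every slot. They
can be placed on $k$ machines without overlaps in $O(N\log N)$ time. If $k$ of them, called \emph{anchors}, contain
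a common slot, then every machine receives exactly one anchor.
\end{lemma}

\begin{proof}
Take the intervals in order of left endpoint. When an interval starting at $t$ is reached, at most $k-1$ earlier
ones contain slot $t$, so some machine is free, and a priority queue finds it. The $k$ anchors overlap pairwise and
so go to distinct machines.
\end{proof}

The algorithms also use two textbook facts~\cite{Schrijver}. Linear programs can be solved in deterministic
polynomial time. If a network with integer lower and upper bounds on its arcs has a feasible circulation (or a flow
of a given integer value), then it has an integral one, which can be found in polynomial time.

\section{NP-completeness}\label{sec:hard}

We derive \cref{thm:hard} from the NP-completeness of \textsc{3-Dimensional Matching}~\cite{Karp,GJ}. An instance
has disjoint sets $A,B,C$, each of size $q\ge1$, and triples $T_1,\dots,T_m\in A\times B\times C$. The question is
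whether there is a \emph{perfect matching}, that is, a collection of $q$ pairwise disjoint triples. Identify the
elements with $1,\dots,3q$, and let $\deg(e)$ count the triples containing $e$. We may assume that $\deg(e)\ge1$ for
all $e$, so that $q\le m$. Define the \emph{quota} of an element by
\[
u_e=1\quad(e\in A\cup C),\qquad u_e=\deg(e)-1\quad(e\in B).
\]

\subsection{The reduction}

Let $k=3m$ and $y=x(2m+3q+2)$. For each triple $T_i=(a,b,c)$ and each element $e$, put
\[
l_{ia}=2xi-x,\qquad l_{ib}=2xi-1,\qquad l_{ic}=2xi,\qquad r_e=x(2m+e).
\]
The jobs are built in two steps.
\begin{itemize}
\item\textbf{Fill the machines.} For each of the $k$ pairs $(i,e)$ with $e\in T_i$, cut a copy of the horizon into
three jobs $[0,l_{ie}]$, $[l_{ie},r_e]$, $[r_e,y]$. Call $J_{ie}=[l_{ie},r_e]$ a \emph{middle job}.
\item\textbf{Make room.} Delete the job $[0,2xm]$. For each element $e$, shorten $u_e$ of the $\deg(e)$ jobs
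$[r_e,y]$ to $[r_e+x,y]$.
\end{itemize}
This takes polynomial time and gives $n=9m-1$ jobs, with $y\le x(5m+2)\le xn$. After the first step the depth is $k$
in every slot, so after the second,
\begin{equation}\label{eq:idle}
k-d(t)=\begin{cases}
1&\text{for slots in }[0,2xm],\\
u_e&\text{for slots in }[r_e,r_e+x],\\
0&\text{for all other slots.}
\end{cases}
\end{equation}

The \emph{left window} of $J_{ie}$ is $[l_{ie}-x,l_{ie}]$, and its \emph{right window} is $[r_e,r_e+x]$
(\cref{fig:triple}). For $T_i=(a,b,c)$, the left windows of $J_{ia}$ and $J_{ic}$ are the two halves of the block
$[2x(i-1),2xi]$. The left window of $J_{ib}$ lies in the same block and, because $x\ge2$, overlaps both halves.
There are no other overlaps between left windows.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.65cm,y=0.7cm,font=\small]
\foreach \lft/\rgt/\hgt/\nm in {2/8/2/a,3/12/1/b,4/16/0/c}{
  \draw[fill=blue!15] (\lft,\hgt) rectangle (\rgt,\hgt+0.7);
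  \node at ({(\lft+\rgt)/2},\hgt+0.35) {$J_{i\nm}$};
  \draw[dashed] (\lft-2,\hgt) rectangle (\lft,\hgt+0.7);
  \draw[dashed] (\rgt,\hgt) rectangle (\rgt+2,\hgt+0.7);
}
\draw[->] (-0.5,-0.4) -- (18.7,-0.4);
\foreach \ps/\lb in {0/{2x(i-1)},4/{2xi},8/{r_a},12/{r_b},16/{r_c}}{
  \draw (\ps,-0.3) -- (\ps,-0.5) node[below] {$\lb$};
}
\end{tikzpicture}
\caption{The middle jobs of a triple $T_i=(a,b,c)$ and their windows (dashed), drawn schematically for $x=2$. If
$J_{ib}$ has its break on the left, then $J_{ia}$ and $J_{ic}$ must have theirs on the right.}
\label{fig:triple}
\end{figure}

\subsection{Correctness}

\begin{lemma}[Windows]\label{lem:windows}
For these jobs, $k$ machines suffice if and only if each middle job can choose one of its two windows so that
\begin{enumerate}[(i)]
\item no two chosen left windows overlap, and
\item for each element $e$, at most $u_e$ of the jobs $J_{ie}$ choose their right window.
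\end{enumerate}
\end{lemma}

\begin{proof}
The $k$ middle jobs all contain slot $2xm$, so in a feasible schedule each machine has exactly one. All other jobs
start at $0$ or end at $y$. Hence every idle gap of a machine touches its middle job, and we can slide the break
until it is a window of that job. The idle counts~\eqref{eq:idle} now give (i) and (ii).

Conversely, extend each middle job by its chosen window. By (i), (ii), and~\eqref{eq:idle}, the depth stays at most
$k$. Apply \cref{lem:anchor} with the extended jobs as anchors. Each machine receives one, and the added window is
its break.
\end{proof}

\begin{proof}[Proof of \cref{thm:hard}]
The problem is in NP, since an assignment of jobs to machines is checked by inspecting each machine's gaps. It
remains to show that a choice as in \cref{lem:windows} exists exactly when a perfect matching does.

Given a perfect matching, let $(J_{ia},J_{ib},J_{ic})$ choose (right, left, right) if $T_i=(a,b,c)$ is in the
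matching, and (left, right, left) otherwise. Then (i) holds. Each element lies in exactly one triple of the
matching, so (ii) holds with equality.

Conversely, take a choice satisfying (i) and (ii). For each $b\in B$ we have $u_b<\deg(b)$, so we can select a
triple $T_i=(a,b,c)$ in which $J_{ib}$ chooses left. By (i), $J_{ia}$ and $J_{ic}$ both choose right. Elements of
$A\cup C$ have quota one, so none of them lies in two selected triples. The $q$ selected triples are therefore
pairwise disjoint.
\end{proof}

\section{A quadratic-time algorithm for break length one}\label{sec:one}

Let $x=1$ and $D=\max_t d(t)$. At least $D$ machines are needed. For $k\ge D$, define a network $G_k$ whose nodes
are the time $0$, which is the source, all job endpoints, and a separate sink. It has
\begin{itemize}
\item an arc $l_j\to r_j$ of capacity $1$ for each job $j$, and
\item an arc $t\to\mathrm{sink}$ of capacity $k-d(t)$ for each node $t<y$.
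\end{itemize}

\begin{lemma}[First idle slot]\label{lem:first}
For $k\ge D$, $k$ machines suffice if and only if $G_k$ has a flow of value $k$. An integral flow of this value
yields a schedule in $O((n+k)\log(n+k))$ time.
\end{lemma}

\begin{proof}
In a feasible schedule every machine has a first idle slot $t$, and its earlier jobs tile $[0,t]$ (there are none if
$t=0$). Send one unit along these jobs and then from $t$ to the sink. Only $k-d(t)$ machines are idle in slot $t$,
so the capacities are respected.

Conversely, $G_k$ is acyclic, so an integral flow of value $k$ splits into $k$ paths, no two of which share a job.
If a path enters the sink from $t$, its jobs tile $[0,t]$; replace them by the single anchor $[0,t+1]$. These
replacements raise the depth in any slot $t$ by at most $k-d(t)$, and all $k$ anchors contain slot $0$. Apply
\cref{lem:anchor}, and then split each anchor into its jobs and the break $[t,t+1]$.
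\end{proof}

\begin{proof}[Proof of \cref{thm:one}]
Compute the depths at the nodes by sorting, and start with $k=D$ and the zero flow. Augment along paths until the
value reaches $k$ or no augmenting path exists. In the first case $k=\OPT$, and \cref{lem:first} gives the schedule.
In the second case increase $k$ by one and continue with the current flow, which stays feasible because capacities
only grow. If $k$ exceeds $n$, report infeasibility, as no schedule needs more than $n$ machines. Altogether at most
$n$ path searches succeed and at most $n$ fail. Each search and each update of the capacities takes $O(n)$ time.
\end{proof}

\section{An additive-one approximation algorithm}\label{sec:approx}

Now let $x\ge1$ be arbitrary. Sliding each break to the left until it meets a job or time $0$, we may assume that
all breaks start in the set
\[
S=\{0\}\cup\{\,r_j : r_j\le y-x\,\}.
\]

\subsection{A linear program for the breaks}

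Call a job \emph{early} if it precedes the break of its machine, and \emph{late} otherwise. We use a variable $z_j$
to indicate that job $j$ is early, and a variable $w_s$ to count the breaks starting at $s\in S$. Write
$Z(t)=\sum_{j:\,l_j\le t<r_j}z_j$. The program minimizes $\sum_s w_s$ subject to $w\ge0$, $0\le z\le1$, and
\begin{equation}\label{eq:lp}
Z(t)\le\sum_{s>t}w_s,\qquad d(t)-Z(t)\le\sum_{s\le t-x}w_s\qquad\text{for every slot }t.
\end{equation}
A feasible schedule on $k$ machines gives a solution of value $k$: an early job needs a machine whose break is still
to come, and a late job needs one whose break is over.

Let $t_0<\dots<t_p$ list the numbers $0$, $y$, $l_j$, $r_j$, and $s+x$ for $s\in S$. All slots $t$ with
$t_i\le t<t_{i+1}$ give the same two inequalities, so the program has $O(n)$ variables and $O(n)$ constraints. To
recover a schedule, we only need $w$ to be integral.

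\begin{lemma}[Integral breaks]\label{lem:integral}
From a solution $(z,w)$ in which $w$ is integral, a feasible schedule on $k=\sum_s w_s$ machines can be computed in
time polynomial in $k$ and the size of the instance.
\end{lemma}

\begin{proof}
We first make $z$ integral. On the nodes $t_0,\dots,t_p$, take an arc $l_j\to r_j$ with flow $z_j\in[0,1]$ for each
job, and a return arc $t_{i+1}\to t_i$ for each $i<p$. Considering the cuts $\{t_0,\dots,t_i\}$ shows that flow is
conserved exactly when each return arc carries $Z(t_i)$. With $w$ fixed, \eqref{eq:lp} places integer lower and
upper bounds on the return arcs. The given $z$ defines a feasible circulation, so we can find an integral one. Thus
we may assume $z\in\{0,1\}^n$, which labels every job early or late.

Take $k$ machines, and give $w_s$ of them the break $[s,s+x]$ for each $s\in S$. To the early jobs add one anchor
$[s,y]$ for each machine, where $s$ is the start of its break. The anchors share slot $y-1$, and the depth in slot
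$t$ is $Z(t)+\sum_{s\le t}w_s\le k$. So \cref{lem:anchor} divides this family into $k$ groups without overlaps, each
with one anchor. Give every machine the jobs grouped with its anchor. They all end by the start of its break.

Treat the late jobs in the same way, with anchors $[0,s+x]$. These share slot $0$, and the depth in slot $t$ is
$d(t)-Z(t)+\sum_{s>t-x}w_s\le k$. The late jobs given to a machine start no earlier than the end of its break, so
the combined schedule is feasible.
\end{proof}

\subsection{Rounding}

\begin{proof}[Proof of \cref{thm:approx}]
Solve the linear program. If it is infeasible, so is the instance. Otherwise let $(z,w)$ be optimal, let
$s_1<\dots<s_h$ be the elements of $S$, and put $W_i=w_{s_1}+\dots+w_{s_i}$, with $W_0=0$. Round these partial sums
up, and add one break at the last position:
\[
w'_{s_i}=\lceil W_i\rceil-\lceil W_{i-1}\rceil\quad(1\le i<h),\qquad
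w'_{s_h}=\lceil W_h\rceil-\lceil W_{h-1}\rceil+1 .
\]
The vector $w'$ is nonnegative and integral, and none of its prefix sums is smaller than that of $w$. The same holds
for suffix sums, since for $0\le i<h$,
\[
w'_{s_{i+1}}+\dots+w'_{s_h}=\lceil W_h\rceil+1-\lceil W_i\rceil\ge W_h-W_i .
\]
Every right-hand side in~\eqref{eq:lp} is a prefix or suffix sum, so $(z,w')$ is again a solution.
\Cref{lem:integral} turns it into a feasible schedule on $\lceil W_h\rceil+1$ machines. In particular the instance
is feasible, and $W_h\le\OPT\le n$ because the program is a relaxation. Hence the schedule has at most $\OPT+1$
machines and is found in polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Once the breaks are attached to pairwise overlapping intervals, a bound on the depth is all that is needed to build
a schedule. This one observation serves for the hardness result and for both algorithms.

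It also handles a form of the time-window extension proposed in~\cite{GM}. Suppose that each break must lie in one
of several given periods with integer endpoints, the same for all machines. Let $S$ consist of those left ends of
periods and right ends of jobs at which a permitted break can start, and include $S$ among the $t_i$. If $S$ is
empty, the instance is infeasible. Otherwise \cref{sec:approx} applies unchanged and gives at most $\OPT+1$
machines. Our algorithm still solves one linear program, so the question in~\cite{GM} of a purely combinatorial
additive-one algorithm is not answered here.

\end{document}
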